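# Updating a rank-maximal matching: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosal, Kunysz and Paluch showed that, when a vertex arrives, a rank-maximal matching can be updated with the fewest possible changes in $O(\min(c'n,n^2)+m)$ time, together with all reduced graphs and their Edmonds–Gallai decompositions. We give a short proof. Writing $0,\frac12,1$ for even, unreachable and odd turns the sequence of decompositions into a single dual solution. One sweep repairs this solution, and ordinary graph searches then recover the new matching and the new decompositions.

## 1. The theorem and its history

Let $G$ be a bipartite graph on applicants and posts, whose edges have ranks in $\{1,\dots,r\}$. For a matching $M$, let $M_i$ be the set of its edges of rank at most $i$. The matching is *rank-maximal* if $(|M_1|,\dots,|M_r|)$ is lexicographically maximum.

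Let $K$ be a maximum matching of a bipartite graph. A vertex is *even* (*odd*) if an alternating path of even (odd) length leads to it from a $K$-free vertex. Otherwise it is *unreachable*. Give even vertices the *label* $0$, unreachable vertices $\frac12$, and odd vertices $1$. Besides augmenting paths, we use only the following classical statement from matching theory.

**Fact (Edmonds–Gallai decomposition; see [2, 8]).** The labels are well defined and do not depend on $K$. On every edge they sum to at least $1$, with equality on the edges of $K$.

The static algorithm of Irving, Kavitha, Mehlhorn, Michail and Paluch [2] runs in phases $i=1,\dots,r$. The *reduced graph* $G'_i$ consists of the edges of rank at most $i$ that have not yet been deleted. Phase $i$ decomposes $G'_i$ and then deletes

- the odd–odd and odd–unreachable edges of $G'_i$, and
- the edges of rank greater than $i$ that have an end which is not even.

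The reduced graphs and their decompositions are stored as follows. Each vertex has the list of changes of its label, as in [1]. Each edge has the phase in which it is deleted, as in [3]. We call this the *phase data*.

Let $n$ be the number of applicants and $m$ the number of edges, counted in the larger of the graphs before and after an update. We ignore isolated posts. Since only the order of the ranks matters, we take $r=O(m)$.

**Theorem (Ghosal, Kunysz and Paluch [1]).** *Suppose we are given the phase data of $G$ and a rank-maximal matching $M$ of $G$. Let $H$ arise from $G$ by adding one vertex with its edges, and let $c'$ be the largest rank used by a rank-maximal matching of $H$. In time $O(\min(c'n,n^2)+m)$ and space $O(n^2+m)$ one can compute*

1. *an alternating path $P$, possibly without edges, such that $N=M\oplus P$ is rank-maximal in $H$ and minimizes $|M\oplus N|$ among all rank-maximal matchings of $H$;*
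2. *the phase data of $H$.*

*Deleting a vertex, and inserting, deleting or re-ranking an edge, each reduce to at most two such updates, within the same bounds.*

**Previous work.** Recomputing with [2] takes $O(\min(c'\sqrt n,n)\,m)$ time. Nimbhorkar and Rameshwar [3] update the phases one at a time, which gives the weaker bound $O(r(n+m))$. The only proof of the theorem that I know is the one in [1]. It uses three lemmas on the effect of new edges and a four-case induction over consecutive phases. Two more lemmas and a repair step then recover the reduced graphs. It also relies on the switching-graph theorem of [4].

**What is new.** The contribution is the proof. It treats the phase data as one half-integral dual solution (Lemma 1) and shows how to read the phase data off *any* optimal dual solution of the same form (Lemma 2). It is then enough to construct some such solution for $H$ (Lemma 3). We never track how the updated matchings or decompositions evolve from phase to phase, and we use no result of [1], [3] or [4].

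The outline of the algorithm comes from [1]: a growing set $C$, two kinds of rounds, and a backward pass. Lemma 2 is a dual counterpart of their description of even and odd vertices by paths from free to "alive" vertices. Weighted and dual views of rank-maximality appear in [2, 5, 6]. Repairing a dual solution after an insertion is the idea of the incremental Hungarian method [7]. We do not discuss the side results of [1], such as the application to popular matchings.

## 2. The phase data as a dual solution

We compare vectors in $\mathbb R^r$ lexicographically, using $\succeq$, and call their coordinates *levels*. The *weight* $w(e)$ of an edge has $w_i(e)=1$ if $e$ has rank at most $i$, and $w_i(e)=0$ otherwise. Thus $w(M)=(|M_1|,\dots,|M_r|)$.

A *table* $y$ assigns to each vertex $v$ a row $y(v)\in\{0,\frac12,1\}^r$. We put $y_0=0$. The *slack* of an edge $uv$ is
$$s(uv)=y(u)+y(v)-w(uv).$$
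An edge is *$i$-tight* if its slack begins with $i$ zeros, and *tight* if its slack is $0$. A walk is $i$-tight or tight if all its edges are.

Let $T_i(y)$ be the graph of $(i-1)$-tight edges of rank at most $i$. It depends only on the first $i-1$ levels of $y$. The table is *feasible* if every slack is $\succeq0$. Equivalently, $y_i(u)+y_i(v)\ge1$ for all $i$ and all $uv\in T_i(y)$.

For a feasible table $y$ and any matching $M$,
$$\sum_v y(v)-w(M)=\sum_{e\in M}s(e)+\sum_{v\text{ free}}y(v)\succeq0. \tag{1}$$
A feasible table *certifies* $M$ if all edges of $M$ are tight and all $M$-free vertices have zero rows. By (1), a table that certifies some matching certifies exactly the rank-maximal matchings.

The *canonical table* of $G$ has $y_i(v)$ equal to the label of $v$ in $G'_i$. The first lemma restates the correctness of the static algorithm in this language.

**Lemma 1.** *Let $y$ be the canonical table and let $M$ be rank-maximal. Then $G'_i=T_i(y)$, the table $y$ certifies $M$, and $M_i$ is a maximum matching of $G'_i$. If $M$ has no edge of rank $i$, then $y_i=y_{i-1}$.*

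*Proof.* By the Fact, an edge still present at the start of phase $i$ has $s_i\ge0$, and the phase deletes it exactly when $s_i>0$. So $y$ is feasible and $G'_i=T_i(y)$.

Starting from $K_0=\emptyset$, augment $K_{i-1}$ to a maximum matching $K_i$ of $G'_i$. By the Fact, $K_i$ survives phase $i$, so the process can continue. The edges of $K_r$ are tight. A vertex free in $K_r$ is free in every $K_i$, so its row is zero. Hence $y$ certifies $K_r$, and therefore $M$. It follows that $M_i\subseteq T_i(y)$ and $|M_i|=\sum_v y_i(v)=|K_i|$.

Suppose $M_i=M_{i-1}$, and let $G'_0$ be edgeless. The alternating paths from free vertices in $G'_{i-1}$ consist of even–odd edges, so they survive in $G'_i$. Thus even vertices stay even. Hence $G'_i$ has no edge of rank $i$, as such an edge would be even–even. So both graphs have the same alternating paths from free vertices, and the same labels. ∎

Add a *root* $\star$, whose row is always zero, and join it to every vertex by an edge of weight $0$. These edges belong to no matching and to no $T_i$. The slack of $v\star$ is $y(v)$.

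For a matching $M$, define a digraph $D(G,M)$ with the following arcs, where $a$ denotes an applicant and $p$ a post:

- *forward arcs* $a\to p$ for every edge $ap$, and $a\to\star$ and $\star\to p$ for all $a$ and $p$;
- *backward arcs* $p\to a$ for $ap\in M$, and $\star\to a$ and $p\to\star$ for $M$-free $a$ and $p$.

Each arc has the slack of its edge. A post has exactly one outgoing arc. Exchanging the roles of applicants and posts reverses all arcs. Two observations hold for every table.

**(A)** An $i$-tight walk from $\star$ determines the first $i$ entries of each of its vertices, and these entries are integers. Indeed, each step $u\to v$ gives $y_j(v)=w_j(uv)-y_j(u)$ for $j\le i$.

**(B)** If an $(i-1)$-tight edge is not in $T_i(y)$, then the rows of both its ends begin with $i-1$ zeros, because its weight does.

**Lemma 2.** *Let $y$ be the canonical table, and let $z$ be any table certifying $M$. If $v$ lies on a closed walk through $\star$ in $D(G,M)$ that is $i$-tight for $z$, then $y_i(v)=z_i(v)\in\{0,1\}$. Otherwise $y_i(v)=\frac12$.*

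*Proof.* Put $\pi(a)=z(a)$, $\pi(p)=-z(p)$ and $\pi(\star)=0$. A forward arc $u\to v$ has slack $\pi(u)-\pi(v)-w(uv)$. A backward arc is tight, so it has slack $0=\pi(u)-\pi(v)+w(uv)$. The total slack of a closed walk therefore does not depend on the certificate $z$.

A sum of vectors $\succeq0$ begins with $i$ zeros exactly when every summand does. So the same closed walks are $i$-tight for $z$ and for $y$, and (A) gives the first assertion.

It remains to show that if $y_i(v)$ is an integer, then $v$ lies on a closed walk through $\star$ that is $i$-tight for $y$. We use induction on $i$. For $i=0$ this holds because $D(G,M)$ is strongly connected.

Let $i\ge1$. An $M_i$-alternating path in $G'_i$ leads to $v$ from an $M_i$-free vertex $f$. By symmetry, assume that $f$ is an applicant. Let $R$ be the set of vertices reachable from $f$ by arcs whose edges lie in $G'_i$. Applicants in $R$ are even and posts in $R$ are odd, so these arcs are $i$-tight.

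There is also an $i$-tight path from $\star$ to $f$. If $f$ is $M$-free, it is a single arc. Otherwise it goes through the mate of $f$, which is free in $M_1,\dots,M_i$. So an $i$-tight walk leads from $\star$ to $v$.

By (A), $y_{i-1}(v)$ is an integer, so by induction there is an $(i-1)$-tight walk from $v$ to $\star$. Let $u$ be the tail of its first arc outside $G'_i$. Up to $u$, the walk stays in $R$ and is $i$-tight. The vertex $u$ is not a post, since the only arc out of an odd post is its $M_i$-edge. So $u$ is an applicant and $y_i(u)=0$. By (B), the arc $u\to\star$ is $i$-tight, and it closes the walk. ∎

An $i$-tight walk is also $(i-1)$-tight. So Lemma 2 shows that **once a canonical row takes the value $\frac12$, it keeps that value**.

## 3. The update

By symmetry, let the new vertex be an applicant $a_0$. Let $y$ be the canonical table of $G$.

### Step 1: repair the table

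We build a table $z$ for $H$ level by level, while growing a set $C$ that starts as $\{a_0\}$. At the start of round $i$, the graph $T_i(z)$ is already determined. A *frontier post* is a post outside $C$ that is joined to $C$ by an edge of $T_i(z)$.

> **Round $i$, for $i=1,\dots,r$.**
>
> If some frontier post has $y_i=0$, put $\sigma_i=1$.
>
> Otherwise put $\sigma_i=0$ and, while some frontier post has $y_i=\frac12$, add that post and its $M$-mate to $C$.
>
> Set $z_i=\sigma_i$ on the applicants of $C$, $z_i=1-\sigma_i$ on the posts of $C$, and $z_i=y_i$ outside $C$.

**Lemma 3.** *The table $z$ is feasible for $H$. Under $z$, the edges of $M$ are tight, the $M$-free vertices other than $a_0$ have zero rows, and $D(H,M)$ contains a tight path from $a_0$ to $\star$.*

*Proof.* When we discuss level $i$, $C$ denotes the set at the end of round $i$.

*The set $C$.* By Lemma 1 and the Fact, a post with $y_i=\frac12$ is matched in $M_i$, and its mate also has $y_i=\frac12$. Since the value $\frac12$ persists, $C\setminus\{a_0\}$ consists of pairs of $M_i$ on which $y_i=\frac12$. In particular, the free vertices of $G$ keep their zero rows.

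An edge of $T_i(z)$ inside $C$ is tight, because the entries of its ends sum to $1$ from level $i$ on. This applies to the two edges through which a pair enters $C$. So all of $M$ stays tight, and $a_0$ reaches every vertex of $C$ by a tight path.

Next we claim:
$$\text{if }\sigma_i=0,\text{ then every frontier post has }y_i=1\text{ at the end of round }i. \tag{2}$$
We must only rule out that a post $p$ with $y_i(p)=0$ joins the frontier during the loop. It would do so through an edge $ap\in T_i(z)$, where $a$ has just entered $C$. Neither row was altered below level $i$, so $ap\in T_i(y)$. But then $y_i(p)\ge1-y_i(a)=\frac12$.

*Feasibility.* Let $ap\in T_i(z)$. We need $z_i(a)+z_i(p)\ge1$.

If $a\in C$, this is clear when $p\in C$ or $\sigma_i=1$, and otherwise it follows from (2).

If $a\notin C$, then on the first $i$ levels $z(a)=y(a)$ and $z(p)\succeq y(p)$, because the first altered entry of a post rises from $\frac12$ to $1$. On these levels the slack of $ap$ is therefore at least its slack under $y$, which is $\succeq0$.

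*The path.* We show by induction on $i$ that there is an $i$-tight path from $a_0$ to $\star$. For $i=0$, take the arc $a_0\to\star$. For $i\ge1$, we first find an $i$-tight arc leaving $C$.

If $\sigma_i=1$, take an edge of $T_i(z)$ from $C$ to a frontier post with $y_i=0$.

If $\sigma_i=0$, take an arc by which the $(i-1)$-tight path leaves $C$. Its tail is an applicant $a$, since $C$ contains the mates of its posts. Thus $z_i(a)=0$. If the arc lies in $T_i(z)$, it is $i$-tight by (2). Otherwise $a\to\star$ is $i$-tight by (B).

We know that $a_0$ reaches the tail of the arc just found by a tight path. If its head $x$ is $\star$, we are done. Otherwise $y_i(x)=z_i(x)$ is an integer, because the tail's entry $\sigma_i$ is. Lemma 2 then gives a walk from $x$ to $\star$ in $D(G,M)$ that is $i$-tight for $y$ and has no vertex with $y_i=\frac12$. This walk avoids $C$, so it is also $i$-tight for $z$. ∎

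### Step 2: update the matching

By breadth-first search, find a shortest path from $a_0$ to $\star$ in $D(H,M)$ that is tight for $z$. Dropping its last arc leaves an alternating path $P$. It ends at an $M$-free post or at an applicant with a zero row, possibly $a_0$ itself. By Lemma 3, $z$ certifies $N=M\oplus P$. So $N$ is rank-maximal.

Let $N'$ be any rank-maximal matching of $H$. Then $z$ certifies $N'$ too. The component of $a_0$ in $M\oplus N'$ is thus a tight alternating path $P'$, possibly without edges. It ends at an $M$-free post or an $N'$-free applicant, so it extends to $\star$ by a tight arc. Hence
$$|M\oplus N'|\ge|P'|\ge|P|=|M\oplus N|.$$

### Step 3: recover the phase data

Let $b(v)$ be the largest $i\le r$ such that $v$ lies on a closed walk through $\star$ in $D(H,N)$ that is $i$-tight for $z$. By Lemma 2, the canonical table $y'$ of $H$ is
$$y'(v)=\big(z_1(v),\dots,z_{b(v)}(v),\tfrac12,\dots,\tfrac12\big). \tag{3}$$

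Write $\lambda_z(e)$ for the number of leading zeros in the slack of $e$ under $z$, and likewise for other tables. For a canonical table, $e$ is deleted in phase $\lambda(e)+1$, or never if $\lambda(e)=r$. With $j=\min(b(a),b(p))$, formula (3) gives
$$\lambda_{y'}(ap)=\begin{cases} r & \text{if } b(a)=b(p)\le\lambda_z(ap)\text{ and }ap\text{ has rank at most }j+1,\\ \min(\lambda_z(ap),j)&\text{otherwise.}\end{cases} \tag{4}$$
Indeed, the two slacks agree on the first $j$ levels. At level $j+1$, at least one end has entry $\frac12$. The slack there vanishes only if both ends do and $w_{j+1}(ap)=1$, and in that case it vanishes at all later levels.

## 4. Running time

Let $d$ be the number of distinct ranks used by $M$ or $N$. Each pair in $C$ has level-$i$ sum $1$ in both $y$ and $z$. So (1) gives
$$|N_i|-|M_i|=\sum_v z_i(v)-\sum_v y_i(v)=\sigma_i\in\{0,1\}. \tag{5}$$
Consequently, for every $i$, the numbers of edges of rank greater than $i$ in $M$ and in $N$ differ by at most one. Taking $i=c'$ shows that $d\le\min(c'+1,2n)$. It therefore suffices to use $O(nd+m)$ time and space.

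Put $\sigma_0=0$. By Lemma 1 and (5), $y$ and $\sigma$ change only at the $d$ ranks in use. At most $2|M|+1\le 2n+1$ vertices have nonzero rows or belong to $C$, and each vertex enters $C$ at most once. So the change lists of $y$ and $z$ have total length $O(nd)$.

**Step 1.** Bucket the changes of $y$ by level, and bucket the edges by rank and by $\lambda_y$. We maintain:

- the current entries of $y$ and $z$, and the change lists of $z$;
- the graph $T=T_i(z)$;
- the frontier posts, in three doubly linked lists $F_0,F_{1/2},F_1$ according to $y_i$, each post with the list of its $T$-edges to $C$.

Round $i$ runs as follows, and also records $\lambda_z$.

1. Apply the changes of $y$. Insert into $T$ each edge of rank $i$ whose two $z$-rows are zero so far. Each of these events updates the frontier in constant time. For any other edge of rank $i$, $\lambda_z$ is the length of the shorter initial run of zeros of its two ends.

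2. Read $\sigma_i$ off $F_0$. If $\sigma_i=0$, run the loop on $F_{1/2}$, scanning the edges of each vertex that enters $C$. Update $z$ where $y$ changed, at the new members of $C$, and on all of $C$ if $\sigma_i\ne\sigma_{i-1}$.

3. Remove from $T$ the edges $ap$ with positive slack at level $i$, and set $\lambda_z(ap)=i-1$. These edges are found without searching:
   - If $a\in C$, such edges exist only when $\sigma_i=1$. They are then exactly the listed edges of the posts in $F_{1/2}\cup F_1$, and these posts leave the frontier.
   - If neither end is in $C$, the slack so far is the same as under $y$. So the edge is in the bucket $\lambda_y=i-1$.
   - If only $p$ is in $C$, then $p$ entered in this round, and the edge has just been scanned. Otherwise $z(p)\succ y(p)$ and $z(a)=y(a)$ on the first $i-1$ levels, and $ap$ would not be in $T$.

Edges still in $T$ at the end have $\lambda_z=r$. For a root edge, $\lambda_z$ is read from the change list of its other end. Every edge and every change is handled $O(1)$ times, so the total time is $O(nd+m)$.

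**Step 2** is one search on the arcs with $\lambda_z=r$.

**Step 3.** For $i=r,r-1,\dots,0$, insert the arcs of $D(H,N)$ with $\lambda_z=i$, and maintain the set of vertices reachable from $\star$. Whenever an inserted arc leaves this set, resume the graph search from its head. Do the same in the reversed digraph. Then $b(v)$ is the largest $i$ at which $v$ belongs to both sets. The sets only grow, so this takes $O(n+m)$ time. Formulas (3) and (4) now give the phase data of $H$ in time $O(nd+m)$.

This proves parts 1 and 2 of the theorem.

## 5. The other operations

We use the reductions of [1]. To delete a vertex $v$, introduce a new best rank $0$. No edge of $G$ has this rank, so it only puts a zero level in front of $y$. Then insert a dummy vertex whose only edge has rank $0$ and goes to $v$.

The rank-maximal matchings of the new graph are those of $G-v$ together with this edge. Phase $0$ deletes exactly the other edges at $v$, so the later phases are those of $G-v$ with one extra isolated edge. Discarding that edge gives the phase data of $G-v$ and a rank-maximal matching of $G-v$ closest to $M$.

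To insert, delete or re-rank an edge, delete its applicant and reinsert that applicant with the new list of edges. Let $c'$ refer to the final graph. By the consequence of (5), each matching involved has at most two edges of rank greater than $c'$. So $d=O(\min(c'+1,n))$ in both updates, and the same bounds hold. ∎
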